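\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\hA}{{\widehat A}}
\newcommand{\hB}{{\widehat B}}
\newcommand{\hS}{{\widehat S}}
\newcommand{\hX}{{\widehat X}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title[Small doubling in prime-order groups]%
  {Small doubling in prime-order groups: \\
   a short proof of the $2.6$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We give a short proof of a theorem of Lev and Shkredov, in a slightly
stronger form: if $p$ is a prime, $A\subseteq\F_p$ has fewer than $0.0045p$
elements, and $|A\pm A|<2.6|A|-3$, then $A$ can be covered by an arithmetic
progression with $|A\pm A|-|A|+1$ terms. An appendix extends this to
$|A\pm A|\le3|A|-4$ for sets with fewer than $p/324$ elements.

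The simplification is due to an elementary inequality between the Fourier
coefficients of a set and those of its sumset.
\end{abstract}

\maketitle

\section{Introduction. Statement of Results}

For subsets $A$ and $B$ of an abelian group, write
  $$ A\pm B := \{a\pm b\colon a\in A,\ b\in B\}. $$
A statement involving the symbol $\pm$ is asserted for each of the two signs,
the same sign being taken throughout. The group of interest here is $\F_p$,
the group of residues modulo a prime $p$.

By the Cauchy--Davenport theorem, any two non-empty sets $A,B\subseteq\F_p$
satisfy
  $$ |A+B| \ge \min\{|A|+|B|-1,p\}. $$
Progressions with a common difference attain this bound, and Vosper showed
that, degenerate cases aside, nothing else does. For $A=B$, Freiman proved
that the progression structure survives well above the bound.

\begin{theorem}[Freiman~\cite{b:f}]\label{t:f}
If $p$ is a prime and $A\subseteq\F_p$ is a set with $|A|<p/35$ and
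$|A+A|<2.4|A|-3$, then $A$ can be covered by an arithmetic progression with
at most $|A+A|-|A|+1$ terms.
\end{theorem}

It is conjectured that, under a mild density restriction, the hypothesis
$|A+A|\le3|A|-4$ is enough. The work of Green and Ruzsa~\cite{b:gr} confirms
this for $|A|<96^{-108}p$. R{\o}dseth~\cite{b:r} kept the coefficient $2.4$
and allowed $|A|<p/10.7$, while Candela, Serra, and Spiegel~\cite{b:css}
reached the coefficient $2.48$ for $|A|<10^{-10}p$. The subject of this paper
is the following result, which combines a larger coefficient with a moderate
density.

\begin{theorem}[Lev--Shkredov~\cite{b:lsh}]\label{t:lsh}
Let $p$ be a prime, and let $A\subseteq\F_p$ have fewer than $0.0045p$
elements.
\begin{itemize}
\item[(i)] If $|A|>100$ and $|A+A|<2.59|A|-3$, then $A$ can be covered by an
  arithmetic progression with at most $|A+A|-|A|+1$ terms.
\item[(ii)] If $|A-A|<2.6|A|-3$, then $A$ can be covered by an arithmetic
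  progression with at most $|A-A|-|A|+1$ terms.
\end{itemize}
\end{theorem}

Lev and Serra~\cite{b:lse} later raised the coefficient for sums to $2.7652$
in the range $20\le|A|<1.25\cdot10^{-6}p$, combining an estimate
from~\cite{b:lsh} with a structure theorem for cyclic groups.
Grynkiewicz~\cite{b:g} adapted the method of~\cite{b:lsh} to denser sets; his
paper also contains a detailed survey of the problem.

We prove both parts of Theorem~\ref{t:lsh} by a single argument, which also
removes the discrepancy between them.

\begin{theorem}\label{t:main}
Let $p$ be a prime, and let $A\subseteq\F_p$ have fewer than $0.0045p$
elements. If $|A\pm A|<2.6|A|-3$, then $A$ can be covered by an arithmetic
progression with at most $|A\pm A|-|A|+1$ terms.
\end{theorem}

The proofs in~\cite{b:f,b:css,b:lsh,b:lse} have three stages. One finds a
large Fourier coefficient of $A$, deduces that the corresponding character
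maps most of $A$ into a semicircle, and then uses the structure of this part
to locate the remaining elements. In~\cite{b:lsh} the first stage relies on
the Katz--Koester inclusion and the Cauchy--Davenport theorem and, for
differences, on higher energies and an extremal result on Schur triples.

Our proof uses none of these tools and has no remaining elements to locate.
Lemma~\ref{l:key} below says that a character $\chi$ maps \emph{all} of $A$
into a semicircle as soon as
  $$ |\hA(\chi)|+|\widehat{A\pm A}(\chi)| > |A\pm A|-|A|, $$
and Parseval's identity shows that some non-principal character has this
property. The only additive result quoted is the classical $(3n-4)$-theorem
for the integers, which the earlier proofs also require.

In the appendix, which is not needed for Theorem~\ref{t:main}, we combine the
same lemma with further tools to obtain the conjectured doubling range
$|A\pm A|\le3|A|-4$ whenever $|A|<p/324$.

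\section{Notation and Tools}

For a set $X\subseteq\F_p$ and a character $\chi$ of $\F_p$, let
  $$ \hX(\chi) := \sum_{x\in X}\chi(x). $$
With this normalization, Parseval's identity takes the form
$p^{-1}\sum_\chi|\hX(\chi)|^2=|X|$. The principal character is denoted by
$1$. A \emph{semicircle} always means an open arc of length $\pi$ on the
complex unit circle.

Here is the $(3n-4)$-theorem in the form that we need; see also~\cite{b:lsm}
for a proof covering both signs.

\begin{theorem}[Freiman~\cite{b:f1}]\label{t:Z}
A finite set $A$ of integers with $|A\pm A|\le3|A|-4$ can be covered by an
arithmetic progression with at most $|A\pm A|-|A|+1$ terms.
\end{theorem}

It is transferred to $\F_p$ in the standard way.

\begin{corollary}\label{c:rect}
Let $A\subseteq\F_p$ satisfy $|A\pm A|\le3|A|-4$. If some non-principal
character maps $A$ into a semicircle, then $A$ can be covered by an
arithmetic progression with at most $|A\pm A|-|A|+1$ terms.
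\end{corollary}

\begin{proof}
After dilating $A$, we may take the character to be $x\mapsto e^{2\pi ix/p}$.
Then $A$ is the reduction modulo $p$ of a set $A'$ of integers lying in an
open interval of length $p/2$, and $A'\pm A'$ lies in an open interval of
length $p$. Hence $|A'|=|A|$ and $|A'\pm A'|=|A\pm A|$. Apply
Theorem~\ref{t:Z} to $A'$ and reduce the resulting progression modulo $p$.
\end{proof}

The next lemma is the new ingredient. Its closest precursor known to us is
due to Green and Ruzsa~\cite[Section~3]{b:gr}, who showed that a nearly
maximal Fourier coefficient of $A-A$ confines the whole of $A$ to a short
progression. Using the coefficients of a summand and of the sumset together
lets us work with much smaller ones.

\begin{lemma}\label{l:key}
Let $A,B\subseteq\F_p$ be non-empty, and let $S:=A+B$. If a character $\chi$
does not map $A$ into a semicircle, then
  $$ |\hB(\chi)|+|\hS(\chi)| \le |S|-|B|. $$
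\end{lemma}

\begin{proof}
The origin lies in the convex hull of $\chi(A)$, for otherwise a separating
line would place $\chi(A)$ in a semicircle. Thus, there are weights
$w_a\ge0$ with
  $$ \sum_{a\in A}w_a=1 \quad\text{and}\quad \sum_{a\in A}w_a\chi(a)=0. $$
Choose complex numbers $\zeta$ and $\xi$ of modulus $1$ with
$\zeta\hB(\chi)=|\hB(\chi)|$ and $\xi\hS(\chi)=|\hS(\chi)|$, and consider the
non-negative functions
  $$ f(x):=1+\Re(\zeta\chi(x)), \qquad g(x):=1-\Re(\xi\chi(x)). $$
By the choice of the weights, for every $x\in\F_p$ we have
  $$ \sum_{a\in A}w_a\,g(x+a) = \sum_{a\in A}w_a\,f(x-a) = 1. $$
Since $B+a\subseteq S$ for each $a\in A$, it follows that
\begin{align*}
  |B|+|\hB(\chi)| = \sum_{b\in B}f(b)
    &= \sum_{a\in A}w_a\sum_{b\in B}f(b)\,g(b+a) \\
    &\le \sum_{a\in A}w_a\sum_{s\in S}f(s-a)\,g(s)
     = \sum_{s\in S}g(s) = |S|-|\hS(\chi)|. \qedhere
\end{align*}
\end{proof}

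\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $B:=\pm A$, $S:=A+B$, $n:=|A|$, $\alpha:=n/p$, and $K:=2.6$, so that
$n\ge1$ and $|S|\le Kn$. For each character $\chi$ we abbreviate
  $$ u=u(\chi):=|\hA(\chi)|=|\hB(\chi)|, \qquad v=v(\chi):=|\hS(\chi)|. $$
Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:pars}
  \frac1p\sum_\chi u^2=n, \qquad
  \frac1p\sum_\chi uv\le\sqrt{n|S|}\le\sqrt K\,n.
\end{equation}
As in Freiman's proof of Theorem~\ref{t:f}, we count the solutions of $a+b=s$
with $(a,b,s)\in A\times B\times S$ and single out the principal character:
\begin{equation}\label{e:count}
  n^2 = \frac1p\sum_\chi\hA(\chi)\hB(\chi)\overline{\hS(\chi)}
      \le \alpha Kn^2+\frac1p\sum_{\chi\ne1}u^2v.
\end{equation}

Suppose that the theorem fails for $A$. Since $|S|\le3n-4$,
Corollary~\ref{c:rect} shows that no character $\chi\ne1$ maps $A$ into a
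semicircle. Hence, by Lemma~\ref{l:key},
\begin{equation}\label{e:uv}
  u+v\le(K-1)n, \qquad \chi\ne1.
\end{equation}
For these characters we therefore have
  $$ (\sqrt K+1)^2\,uv = (u+v)(Ku+v)-(\sqrt K\,u-v)^2 \le (K-1)n\,(Ku+v). $$
Multiplying by $u$, summing, and applying~\eqref{e:pars}, we get
  $$ \frac1p\sum_{\chi\ne1}u^2v
       \le \frac{(K-1)(K+\sqrt K)}{(\sqrt K+1)^2}\,n^2 = (K-\sqrt K)\,n^2. $$
Now~\eqref{e:count} yields
  $$ 1 \le \alpha K+K-\sqrt K < 0.0117+2.6-1.612 = 0.9997, $$
a contradiction. \qed

\appendix
\section{Doubling up to $3$}

If the count~\eqref{e:count} is replaced by a fourth-moment estimate,
Lemma~\ref{l:key} gives the whole doubling range of Theorem~\ref{t:Z}, with
the density bound $0.0045$ lowered to $1/324=0.00308\ldots$\,.

\begin{theorem}\label{t:3}
Let $p$ be a prime, and let $A\subseteq\F_p$ have fewer than $p/324$
elements. If $|A\pm A|\le3|A|-4$, then $A$ can be covered by an arithmetic
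progression with at most $|A\pm A|-|A|+1$ terms.
\end{theorem}

For $X\subseteq\F_p$ and $x\in\F_p$, put $X_x:=X\cap(X+x)$; then
$\sum_x|X_x|\chi(x)=|\hX(\chi)|^2$ for every character $\chi$.
From~\cite{b:lsh} we borrow the idea of applying the Cauchy--Davenport
theorem to the Katz--Koester inclusion~\cite{b:kk}
  $$ A_x+B\subseteq(A+B)_x. $$
We also use the Pl\"unnecke--Ruzsa inequality (see~\cite{b:p}): if $A$ is
non-empty and $|A+B|\le K|A|$, then $|B+B-B-B|\le K^4|A|$.

\begin{proof}[Proof of Theorem~\ref{t:3}]
By Corollary~\ref{c:rect}, it suffices to find a non-principal character
mapping $A$ into a semicircle; suppose that there is none. Choose
$B\in\{A,-A\}$ to minimize the size of $S:=A+B$. Define $n$, $\alpha$, $u$,
and $v$ as in Section~\ref{s:proof}, but now let $K:=|S|/n$. Then
\eqref{e:uv} holds by Lemma~\ref{l:key}. The Cauchy--Davenport theorem and
the hypothesis give $2n-1\le Kn\le3n-4$, whence $n\ge3$ and
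\begin{equation}\label{e:K}
  \frac53\le K<3, \qquad \frac1n\le\frac{3-K}4.
\end{equation}
Let $t(x):=|S_x|-|A_x|$. We estimate from both sides the quantity
  $$ \sigma := \sum_{x\in\F_p}t(x)\big(t(x)+9|A_x|\big)
             = \frac1p\sum_\chi(v^2-u^2)(v^2+8u^2), $$
where the second equality is Parseval's identity.

For $\chi\ne1$, it follows from~\eqref{e:uv} that
  $$ (v^2-u^2)(v^2+8u^2) = v^2(u+v)^2-2u(u+v)(v-2u)^2 \le (K-1)^2n^2v^2. $$
Since $p^{-1}\sum_{\chi\ne1}v^2=Kn(1-\alpha K)$, we obtain
\begin{align}
  \sigma/n^3 &\le \alpha(K^2-1)(K^2+8)+K(K-1)^2(1-\alpha K) \notag \\
             &=   K(K-1)^2+\alpha(2K^3+6K^2-8) \notag \\
             &\le K(K-1)^2+100\alpha. \label{e:upper}
\end{align}

In the other direction, if $x\in A-A$, then $A_x$ is non-empty and
  $$ |S_x|\ge|A_x+B|\ge|A_x|+n-1, $$
so that $t(x)\ge n-1$. For all other $x$ we have $|A_x|=0$ and $t(x)\ge0$.
In particular,
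  $$ \sum_x t(x)|A_x|\ge(n-1)n^2. $$
By the choice of $B$, there is a set $D\subseteq A-A$ with $|D|=Kn$. Write
$t=(n-1)1_D+h$. The function $h$ is non-negative, and
  $$ \sum_x h(x) = (K^2-1)n^2-Kn(n-1) \ge (K^2-K-1)n^2 > 0. $$
Moreover, $h$ is supported on the set $S-S=B+B-B-B$, which has at most $K^4n$
elements. The Cauchy--Schwarz inequality thus gives
  $$ \sum_x h(x)^2\ge\varphi(K)n^3, \qquad
                              \varphi(K):=(1-K^{-1}-K^{-2})^2. $$
As $t^2\ge(n-1)^21_D+h^2$, we conclude that
\begin{align}
  \sigma &\ge Kn(n-1)^2+\varphi(K)n^3+9(n-1)n^2 \notag \\
         &\ge \big(K+9+\varphi(K)-15/n\big)\,n^3. \label{e:lower}
\end{align}

Compare~\eqref{e:upper} with~\eqref{e:lower}. By~\eqref{e:K} we have
$K^2+K+3>7$ and $15/n<4(3-K)$, so
  $$ 100\alpha \ge (3-K)(K^2+K+3)-\frac{15}n+\varphi(K)
               \ge 3(3-K)+\varphi(K). $$
On the interval $[5/3,3]$ we have $\varphi'(K)\le2(K^{-2}+2K^{-3})<2$, so the
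right-hand side is decreasing there. It is therefore at least
$\varphi(3)=25/81$. Hence $\alpha\ge1/324$, which contradicts the hypothesis.
\end{proof}

\end{document}
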